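# The orbifold and logarithmic mirror algebras agree without blowing up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston showed that each structure constant of the Gross–Siebert mirror algebra of a log Calabi–Yau pair $(X,D)$ is a sum of orbifold invariants of a blowup of $X$, the blowup depending on the constant. We prove that, if $D$ supports a nef divisor, the Gross–Siebert algebra is isomorphic to the Tseng–You orbifold algebra of $X$ itself. If $D$ supports an ample divisor, the isomorphism is canonical, the two sets of structure constants determine each other, and a single blowup computes all logarithmic constants of bounded degree. We also prove that the orbifold algebra of a non-minimal log Calabi–Yau pair is associative.

## 1. Introduction

### 1.1. The two algebras

We work over $\mathbb C$. A *pair* $(X,D)$ is a smooth connected projective variety with a simple normal crossings divisor $D=D_1+\dots+D_k$, such that every intersection of components is connected or empty. Its fan $\Sigma$ in $\mathbb R^k$ consists of the cones spanned by $\{e_i\}_{i\in I}$ with $\bigcap_{i\in I}D_i\neq\emptyset$. As in [GS, J1], the pair is *admissible* if one of the following holds.

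* **(i)** $K_X+D$ is nef or anti-nef. We then put $B=\Sigma$.
* **(ii)** $K_X+D\sim_{\mathbb Q}\sum c_iD_i$ with all $c_i\ge0$. We call $D_i$ *bad* if $c_i>0$, and let $B\subset\Sigma$ consist of the cones with no bad ray.

Let $Q\subset H_2(X,\mathbb Z)$ be the monoid of effective curve classes, and put $\operatorname{wt}A=(D_i\cdot A)_i\in\mathbb Z^k$. Fix an ample divisor $H$ and an integer $d\geq 0$. Set
$$S=\mathbb Q[Q]/(z^A:H\cdot A>d),$$
an Artinian local ring with maximal ideal $\mathfrak m$. The module $\bigoplus_{p\in B(\mathbb Z)}S\vartheta_p$ carries two products of the form
$$\vartheta_p\vartheta_q=\sum_{r,A}N^A_{pqr}z^A\vartheta_r .$$
Punctured logarithmic invariants give the Gross–Siebert algebra $R^{\log}$. Invariants of root stacks give the Tseng–You algebra $R_X$. In both, $N^A_{pqr}=0$ unless $p+q=r+\operatorname{wt}A$, so both are graded by *weights* in $\mathbb Z^k$. We write $\lambda_r(f)$ for the coefficient of $\vartheta_r$ in $f$, and call $\lambda_0$ the *trace*.

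A *blowup* $\pi:Y\to X$ will mean a sequence of blowups of boundary strata. Summing the orbifold constants of $Y$ over the classes $\beta$ with $\pi_*\beta=A$ gives another product on the same module. We denote it by $R_Y$.

### 1.2. Previous results

Gross and Siebert [GS] proved that $R^{\log}$ is associative. Tseng and You proved that $R_X$ is associative in case (i), and left case (ii) open [TY, Theorem 5 and Remark 6].

Building on Battistella–Nabijou–Ranganathan [BNR1, BNR2] and on [J2], Johnston proved the following.

> **(J)** Let $(X,D)$ be admissible. Given finitely many quadruples $(p,q,r,A)$ and a blowup $Y_0$, there is a blowup $Y$ dominating $Y_0$ such that $R^{\log}$ and $R_Y$ have the same structure constant for each of these quadruples.

This is [J1, Theorem 1.1] in the form given by its proof. Equality holds on every blowup that is slope sensitive for the quadruple and has $r$ on a ray, and all sufficiently fine blowups have these properties. Johnston also showed that the constants of $R^{\log}$ and $R_X$ can differ. In his example, a one-point blowup of $\mathbb P^2$, the two algebras are nevertheless isomorphic [J1, §5].

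More recently, he identified broken line expansions with You's orbifold theta functions [Y2], again on a suitable modification [J3]. You [Y1] predicted that the structures of the orbifold theory are birationally invariant although individual invariants are not. He proved results of this kind for $I$-functions of toric complete intersections.

### 1.3. New results

**Theorem A.** *For every admissible pair, including case (ii), $R_X$ is a commutative associative $S$-algebra with unit $\vartheta_0$.*

A *comparison isomorphism* is a graded isomorphism of $S$-algebras that preserves the trace and sends each $\vartheta_p$ to $\vartheta_p$ modulo $\mathfrak m$. We say that $D$ *supports* $L$ if $L=\sum a_iD_i$ with all $a_i\in\mathbb Z_{>0}$. We then also write $L(p)=\sum a_ip_i$, so that $L(\operatorname{wt}A)=L\cdot A$.

**Theorem B.** *Let $(X,D)$ be admissible. Suppose that $D$ supports a nef divisor, or that $X$ is a surface satisfying (i). Then for every blowup $Y$ there are comparison isomorphisms*
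$$R_Y\cong R_X\cong R^{\log}.$$

In §4 we extend the trace to *residues* $\tau_\sigma$, defined on localizations indexed by the cones $\sigma\in B$. They are computed from the structure constants.

**Theorem C.** *Let $(X,D)$ be admissible, suppose that $D$ supports an ample divisor $L$, and take $H=L$.*

1. *There is a blowup $Y_0$, depending only on $(X,D)$, $L$ and $d$, such that $R^{\log}$ and $R_Y$ have the same structure constants for every blowup $Y$ dominating $Y_0$. This holds for all $p,q,r\in B(\mathbb Z)$ at once.*
2. *There is a unique comparison isomorphism $\Phi:R^{\log}\to R_X$ that preserves residues. As $d$ varies, these maps come from an isomorphism of algebras over $\mathbb Q[Q]$, with no completion.*
3. *The structure constants of $R^{\log}$ and of $R_X$ determine each other, by the explicit recursions of §6.*

Every smooth affine log Calabi–Yau variety has a compactification to which Theorem C applies. We do not assume a zero-dimensional stratum. We also do not use non-degeneracy of the trace, on which the comparisons of $R^{\log}$ with other mirror algebras in [J4, Bu] rest.

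**Corollary D.** *In Theorem C, suppose that every $D_i$ is nef. Then $\Phi(\vartheta_{ne_i})=\vartheta_{ne_i}$ for all $n\geq0$ and all rays $e_i$ of $B$. If also $K_X+D\sim_{\mathbb Q}0$, the logarithmic and orbifold invariants*
$$\langle[1]_{p_1},\dots,[1]_{p_n},\psi^{n-2}[\mathrm{pt}]_0\rangle_A\qquad(n\geq2)$$
*of $(X,D)$ itself agree whenever each $p_j$ lies on a ray of $\Sigma$.*

We do not know whether Theorem B holds in dimension at least three without the nef hypothesis.

Apart from the existence of $R^{\log}$, the only logarithmic input to Theorems B and C is (J). The main construction places $X$ and $Y$ at the two ends of a modification of $X\times\mathbb P^1$. This is the idea of birational cobordism [W], which Iritani [I] used for the ordinary quantum cohomology of blowups. Here the nef divisor lets us choose the cobordism so that all correction terms vanish.

## 2. Invariants with one negative contact order

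### 2.1. Standard facts

Let $(Y,E=\sum E_j)$ be any pair. For an integer vector $s=(s_j)$, put $E_s=\bigcap_{s_j\ne0}E_j$, and let $\nu(s)$ be the number of negative entries. For $\gamma_a\in H^*(E_{s^a})$, Tseng and You define the genus zero invariant
$$\langle[\gamma_1]_{s^1},\dots,[\gamma_n]_{s^n}\rangle_\beta .$$
One takes the root stack with large pairwise coprime orders $o_j$ along the $E_j$, imposes ages $s^a_j/o_j \bmod 1$, and multiplies the orbifold invariant by $o_j$ for each negative entry $s^a_j$. The result is independent of the $o_j$. We use the following facts from [TY].

**(a)** The invariant vanishes unless it is *balanced*, meaning $\sum_as^a_j=E_j\cdot\beta$ for all $j$, and
$$\sum_a\big(\deg_{\mathbb C}\gamma_a+\nu(s^a)\big)=\dim Y-3+n-(K_Y+E)\cdot\beta. \tag{2.1}$$

**(b)** The WDVV equation holds, with nodes carrying $[\gamma]_s$ and $[\gamma^\vee]_{-s}$ for Poincaré dual bases of $H^*(E_s)$. The fundamental class axiom holds: an invariant containing $[1]_0$ vanishes unless $\beta=0$ and $n=3$.

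**(c)** For non-negative vectors $p,q,r$, each supported on a cone, the structure constants are
$$N^\beta_{pqr}(Y)=\langle[1]_p,[1]_q,[\mathrm{pt}]_{-r}\rangle_\beta .$$
They satisfy $N^0_{pqr}=\delta_{p+q,r}$.

The insertion $[\mathrm{pt}]_{-r}$ contributes $\dim Y$ to the left side of (2.1). Hence $N^\beta_{pqr}=0$ unless $(K_Y+E)\cdot\beta=0$.

We write $\beta'\le\beta$ if $\beta'$ and $\beta-\beta'$ are effective or zero. A component $F$ of $E$ is itself a pair, with boundary $(E-F)|_F$. We write $\bar s$ for the contact vector on $F$ obtained by deleting the entry $s_F$.

### 2.2. The star formula

For a smooth divisor, the next statement is contained in the graph sum of Fan–Wu–You [FWY]. We derive the version we need from the localization computation in [TY].

**Proposition 2.1.** *Consider a balanced invariant of $(Y,E)$ of class $\beta$ in which exactly one marking $x$ has negative contact with $F$. It is a finite linear combination of products of one "centre" and $l\ge0$ "leaves", as follows.*

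* *The class $\beta$ and the markings, with their contact vectors and insertions, are distributed among the centre and the leaves.*
* *Each leaf is an invariant of $(Y,E)$ with one extra marking, whose contact vector $s$ has $s_F>0$.*
* *The centre is an invariant of $F$. It carries $x$, its insertions are restricted to $F$, and it has one extra marking of contact $-\bar s$ for each leaf.*

*The terms with $l=0$, one for each class on $F$ pushing forward to $\beta$, have coefficient $1$.*

*Proof.* Fix large root orders along the components other than $F$. Let $\mathcal Y$ be the resulting root stack, and $\mathcal F\subset\mathcal Y$ the preimage of $F$. Then choose a large order $o$ along $F$.

Deformation to the normal cone degenerates the full root stack to $\mathcal Y\cup_{\mathcal F}\mathcal P$. Here $\mathcal P$ is the projective completion of the normal bundle of $\mathcal F$. It is rooted to order $o$ along its zero section $\mathcal F_0$ and glued along its infinity section $\mathcal F_\infty$. Extend the insertions by pullback from the strata of $Y$.

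The degeneration formula [AF] gives a sum over bipartite trees whose vertices are relative invariants of $(\mathcal Y,\mathcal F)$ and $(\mathcal P,\mathcal F_\infty)$. Markings with nonzero contact with $F$ lie on $\mathcal P$-vertices. All insertions at a $\mathcal P$-vertex are pulled back from the inertia stack of $\mathcal F$.

Call a $\mathcal P$-vertex *trivial* if it has fibre class and exactly two markings: one relative marking, and one on $\mathcal F_0$ of the same positive contact order. By balancing, every other $\mathcal P$-vertex has nonzero class in $\mathcal F$ or at least three markings. Its moduli space therefore projects to a space $\overline M(\mathcal F)$ of twisted stable maps.

We compute the pushforward of its virtual class by localization for the fibre scaling, with equivariant parameter $\xi$. The contributions are given in [TY, §§2.2.2 and 2.3]. In genus zero, a stable localization vertex over $\mathcal F_0$ with $a$ edges and $\nu$ negative markings contributes a constant times
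$$\prod_{e=1}^{a}\frac1{\xi+\mathrm{ev}_e^*c_1(N_{\mathcal F})-d_e\bar\psi_e}\cdot\sum_{i\geq0}(\xi/o)^{a-1+\nu-i}\,c_i(-R^\bullet\pi_*\mathcal L)=O(\xi^{\nu-1}).$$
Here $d_e$ is the degree of the edge, and $\mathcal L$ is the universal root on the universal curve. Edges contribute constants. So do unstable vertices over $\mathcal F_0$, which for large $o$ can only be positive markings at the ends of edges. An expansion of the target at infinity contributes $O(\xi^{-1})$.

The non-equivariant pushforward is the coefficient of $\xi^0$. It therefore vanishes for a nontrivial $\mathcal P$-vertex not carrying $x$.

For the $\mathcal P$-vertex carrying $x$, only the localization graph with one stable vertex and no expansion contributes. It gives a constant multiple of the pushforward of $[\overline M(\mathcal F_0)]^{\rm vir}$, and the constant is $1$ if there are no relative markings. Since $\mathcal F_0\to\mathcal F$ is a root gerbe, this pushforward is $o^{-1}[\overline M(\mathcal F)]^{\rm vir}$ ([TT]; see [TY, §2.2.3]). The factor $o^{-1}$ cancels the normalizing factor for $x$.

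After deleting trivial vertices, every contributing tree is thus a star centred at the vertex carrying $x$. Finally, genus zero relative invariants of $(\mathcal Y,\mathcal F)$ equal the invariants of its $o$-th root stack with the same non-negative contact orders [TY, Theorem 9]. This identifies the leaves. ∎

### 2.3. Two consequences

An *$F$-tail* is a nonzero one-point invariant $\langle[\gamma]_s\rangle_{\beta'}$ with $s_F>0$.

**Lemma 2.2 (restriction).** *Suppose that $N^\beta_{pqr}(Y)$ is balanced. Suppose that for every $\beta'\le\beta$ we have $p_F,q_F>F\cdot\beta'$, and that there is no $F$-tail of class $\beta'$. Then*
$$N^\beta_{pqr}(Y)=\sum_{\alpha\mapsto\beta}N^\alpha_{\bar p\bar q\bar r}(F).$$

*Proof.* Balancing gives $r_F>0$, so Proposition 2.1 applies. A leaf of class $\beta'$ carrying $[1]_p$ would have $F\cdot\beta'>p_F$, and similarly for $q$. So every leaf of a nonzero term is an $F$-tail. Only the terms without leaves survive. ∎

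**Lemma 2.3.** *Suppose $\beta\ne0$ and $r_F\ge N>F\cdot\beta'$ for all $\beta'\le\beta$. Then $N^\beta_{p,Ne_F,r}(Y)=0$.*

*Proof.* Apply Proposition 2.1. As above, $[1]_{Ne_F}$ lies on the centre, where it becomes the fundamental class of $F$. By (b), in a nonzero term the centre has class zero and three markings. Since $\beta\neq0$, there is then exactly one leaf, which has class $\beta$ and carries $[1]_p$. Balancing on that leaf gives $F\cdot\beta>p_F$. But $F\cdot\beta=p_F+N-r_F\le p_F$. ∎

### 2.4. Proof of Theorem A

In case (ii), we first prove the following.

*Claim. Let $p,r\in B(\mathbb Z)$, and let $s$ have a nonzero bad entry. Then $\langle[\gamma]_s,[\mathrm{pt}]_{-r}\rangle_A$ and $\langle[\gamma]_s,[1]_p,[\mathrm{pt}]_{-r}\rangle_A$ vanish for all $\gamma$.*

We use induction on $H\cdot A$, and may assume balancing. Then $D_i\cdot A=s_i$ for bad $i$. With $n\in\{2,3\}$ markings, (2.1) reads
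$$\deg_{\mathbb C}\gamma+\nu(s)=n-3-\textstyle\sum c_is_i .$$
If all bad entries of $s$ are non-negative, the right side is negative and we are done.

Otherwise choose a bad $i$ with $s_i<0$, and apply Proposition 2.1 with $F=D_i$. Since $r_i=0$, the point class of $D_r$ restricts to zero on $D_r\cap D_i$. In a nonzero term this marking therefore lies on a leaf. That leaf is an invariant of the form in the claim, with some class $A'\le A$ and some contact vector $s'$ with $s'_i>0$. As $D_i\cdot A'>0>D_i\cdot A$, we have $A'\ne A$. So the leaf vanishes by induction. This proves the claim.

Now apply WDVV to $[1]_{p_1},[1]_{p_2},[1]_{p_3},[\mathrm{pt}]_{-r}$ in class $A$. We may assume $(K_X+D)\cdot A=0$, since otherwise both sides of the associativity equation vanish. One side of WDVV is
$$\sum\langle[1]_{p_1},[1]_{p_2},[\gamma^\vee]_{-s}\rangle_{A_1}\,\langle[\gamma]_s,[1]_{p_3},[\mathrm{pt}]_{-r}\rangle_{A_2}.$$
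In a nonzero term, $(K_X+D)\cdot A_2=0$. This follows from (anti-)nefness in case (i), and from the claim in case (ii). Then (2.1) forces $\deg\gamma=\nu(s)=0$. Thus $s\in B(\mathbb Z)$, and we may take $\gamma=1$ and $\gamma^\vee=\mathrm{pt}$. The sum is the coefficient of $z^A\vartheta_r$ in $(\vartheta_{p_1}\vartheta_{p_2})\vartheta_{p_3}$.

The same argument applies to the other side, which proves associativity. Commutativity is clear, and (b) and (c) show that $\vartheta_0$ is the unit. ∎

## 3. Models

From now on $(X,D)$ is admissible. Let $\epsilon\in\{0,1\}$, and give $\mathbb P^1$ the boundary $0+\infty$. Realize the fan of $X\times(\mathbb P^1)^\epsilon$ in $\mathbb R^k\times\mathbb R^\epsilon$, with support $|\Sigma|\times\mathbb R^\epsilon$. When $\epsilon=1$, we call the last coordinate the *height*, and identify $\mathbb R^k$ with the subspace of height zero.

A *model* $(Y,E)$ is the modification of $X\times(\mathbb P^1)^\epsilon$ given by a smooth projective subdivision of this fan. Let $\pi:Y\to X$ be the projection. Blowups are models with $\epsilon=0$.

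We identify rays with their primitive generators $v$, and write $E_v$ for the corresponding components. A lattice point $p$ of the support has a unique expression $p=\sum[p]_v\,v$ with non-negative coefficients supported on a cone. The vector $[p]$ is its contact vector.

We have $\pi^*D_i=\sum_v v_iE_v$, and the divisor $\sum_v\operatorname{height}(v)E_v$ is principal. Hence
$$\sum_v(E_v\cdot\beta)\,v=\operatorname{wt}(\pi_*\beta). \tag{3.1}$$
Some multiple of $\pi^*H$ plus a combination of the $E_v$ is ample. So the class $\pi_*\beta$ and the numbers $E_v\cdot\beta$ leave only finitely many possibilities for an effective class $\beta$. If they all vanish, then $\beta=0$.

Since $K_Y+E\sim\pi^*(K_X+D)$, the pair $(Y,E)$ is admissible. Its subfan $B_Y$ has support $|B|\times\mathbb R^\epsilon$. By Theorem A and the finiteness just noted, the sums
$$\sum_{\pi_*\beta=A}N^\beta_{[p][q][r]}(Y)$$
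define an associative $S$-algebra $R_Y$ with basis $\{\vartheta_p\}_{p\in B(\mathbb Z)\times\mathbb Z^\epsilon}$. By (3.1), it is graded by $\mathbb Z^k\times\mathbb Z^\epsilon$.

**Lemma 3.1.** *Modulo $\mathfrak m$, the product $\vartheta_p\vartheta_q$ in $R_Y$ is $\vartheta_{p+q}$ if $p+q\in|B|\times\mathbb R^\epsilon$, and is zero otherwise.*

*Proof.* The vanishing follows from the grading. In the remaining case, $p$ and $q$ lie in a convex cone $C=\sigma\times\mathbb R^\epsilon$ with $\sigma\in B$, and $\vartheta_p\vartheta_q\equiv c(p,q)\vartheta_{p+q}$ for some rational number $c(p,q)$. If $p,q$ lie in one cone of $B_Y$, only $\beta=0$ contributes, so $c(p,q)=1$.

*Step 1: one wall.* Let $\kappa=\rho+\mathbb R_{\ge0}a$ and $\kappa'=\rho+\mathbb R_{\ge0}b$ be adjacent top-dimensional cones of the subdivision of $C$. By smoothness, $a+b$ lies in the span of $\rho$. We claim that
$$c(a+n,b+n)=1 \tag{3.2}$$
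when $n\in\rho$ has all its coordinates in $\rho$ large.

The contributing classes are contracted by $\pi$, and form a finite set independent of $n$. No stratum of $Y$ has a tail whose class $\beta'$ is contracted by $\pi$. Indeed, the numbers $E_v\cdot\beta'$ would be supported on a single cone, so they would all vanish by (3.1).

We may therefore apply Lemma 2.2 once for each ray of $\rho$. This identifies $c(a+n,b+n)$ with the invariant $\langle[1]_a,[1]_b,[\mathrm{pt}]_0\rangle$ of the stratum $E_\rho$, summed over contracted classes. Over the open stratum of $X$ indexed by $\sigma$, the variety $E_\rho$ is a $\mathbb P^1$-bundle, with disjoint sections cut out by $E_a$ and $E_b$. Through a general point there is just one twisted stable map of the required type, the isomorphism onto the rooted fibre. It is unobstructed and has no automorphisms. This proves (3.2).

*Step 2: associativity.* For a top-dimensional cone $\kappa\subset C$ and a lattice point $p\in C$, put $\chi_\kappa(p)=c(p,n)$, where $n$ and $p+n$ lie in $\kappa$. For two choices $n,n'$, associativity gives $c(p,n)=c(p,n+n')=c(p,n')$. So $\chi_\kappa$ is well defined, and it equals $1$ on $\kappa$. Associativity also gives
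$$c(p,q)\,\chi_\kappa(p+q)=\chi_\kappa(p)\,\chi_\kappa(q). \tag{3.3}$$

Let $\kappa,\kappa'$ be as in Step 1. By (3.2) and (3.3), $\chi_\kappa(b+n)=1$. Also $\chi_\kappa$ is multiplicative on $\kappa'$ and equals $1$ on $\rho$. So $\chi_\kappa=1$ on $\kappa\cup\kappa'$, and the same holds for $\chi_{\kappa'}$.

For any $p\in C$, choose $n\in\rho$ with $p+n\in\kappa\cup\kappa'$. Then (3.3) gives $\chi_\kappa(p)=c(p,n)=\chi_{\kappa'}(p)$. Thus $\chi_\kappa$ is independent of $\kappa$, and hence identically $1$. By (3.3), $c=1$. ∎

In particular, for $\epsilon=0$ the ring $R_Y/\mathfrak mR_Y$ is the Stanley–Reisner ring $\mathbb Q[B]$. We write $x^p$ for its monomials. By (J), also $R^{\log}/\mathfrak mR^{\log}=\mathbb Q[B]$.

**Lemma 3.2 (shift).** *For each model there is an integer $N_0$ with the following property. Let $N,N'\ge N_0$, let $v$ be a ray of $B_Y$, and let $r$ be a lattice point of a cone of $B_Y$ containing $v$. Then for all $f\in R_Y$,*
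$$\lambda_{r+Nv}(\vartheta_{Nv}f)=\lambda_r(f),\qquad \vartheta_{Nv}\vartheta_{N'v}=\vartheta_{(N+N')v}. \tag{3.4}$$

*Proof.* Any $p,p'\in|\Sigma|$ are joined inside $|\Sigma|$, through their coordinatewise minimum, by a path of $\ell^1$-length $|p-p'|_1$. So the piecewise linear map $p\mapsto[p]$ is Lipschitz on $|\Sigma|\times\mathbb R^\epsilon$.

Consider the effective classes $\beta$ with $H\cdot\pi_*\beta\le d$ such that $(E_u\cdot\beta)_u=[p]-[p']$ for some lattice points $p,p'$. By (3.1), $p-p'$ is bounded. Hence $[p]-[p']$ is bounded, and these classes form a finite set $\mathcal T$. Choose $N_0>|E_u\cdot\beta'|$ for all rays $u$ and all $\beta'\le\beta\in\mathcal T$.

A class contributing to $\lambda_{r+Nv}(\vartheta_{Nv}\vartheta_p)$ has intersection numbers $[p]-[r]$, so it lies in $\mathcal T$. By Lemma 2.3 only $\beta=0$ contributes, and it gives $\delta_{p,r}$. This proves the first identity.

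A class contributing a term $\vartheta_{r'}$ to $\vartheta_{Nv}\vartheta_{N'v}$ has intersection numbers $[(N+N')v]-[r']$, so it also lies in $\mathcal T$. Hence $[r']_v\ge N+N'-N_0\ge N$. The first identity then applies to every term, and gives the second. ∎

## 4. Residues

Fix a model $Y$ and write $R=R_Y$. For $\sigma\in B$, put $R_\sigma=R[\vartheta_p^{-1}]$, where $p$ is a lattice point of $\sigma^\circ\times\mathbb R^\epsilon$ and $\sigma^\circ$ is the relative interior.

Since $\mathfrak m$ is nilpotent, invertibility can be tested modulo $\mathfrak m$. By Lemma 3.1, $R_\sigma$ is therefore independent of $p$, and there are localization maps $R_{\sigma'}\to R_\sigma$ for $\sigma'\subset\sigma$. Comparison isomorphisms extend to these localizations for the same reason.

For a cone $\kappa\in B_Y$, define $\sigma(\kappa)\in B$ by $\kappa^\circ\subset\sigma(\kappa)^\circ\times\mathbb R^\epsilon$. For a ray $v$ of $B_Y$, put
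$$t_v=\vartheta_{(N+1)v}/\vartheta_{Nv}\in R_{\sigma(v)}^\times\qquad(N\ge N_0).$$
By (3.4), this is independent of $N$, and $t_v^N=\vartheta_{Nv}$ for $N\ge N_0$. For $m=\sum_{v\in\kappa}m_vv$ in the lattice spanned by $\kappa$, put
$$t_\kappa^m=\prod_v t_v^{m_v}\in R_{\sigma(\kappa)}.$$

**Proposition 4.1.** *There are unique $S$-linear maps $\tau_\sigma:R_\sigma\to S$, for $\sigma\in B$, such that*
$$\tau_{\sigma(\kappa)}(f\,t_\kappa^{-r})=\lambda_r(f) \tag{4.1}$$
*for all $f\in R$, all $\kappa\in B_Y$ and all lattice points $r\in\kappa$. They preserve weights and are compatible with the localization maps. Modulo $\mathfrak m$, they take the constant term. Moreover,*
$$\tau_{\sigma(\kappa)}(t_\kappa^m)=0\quad\text{whenever exactly one coordinate }m_v\text{ is positive.} \tag{4.2}$$

*Proof.* Fix $\kappa$. For $n\in\kappa$ with all coordinates at least $N_0$, put $\Theta_n=\prod_{v\in\kappa}\vartheta_{[n]_vv}\in R$. Then $\Theta_n\Theta_{n'}=\Theta_{n+n'}$ and $R_{\sigma(\kappa)}=R[\Theta_n^{-1}]$, and $\Theta_n$ maps to $t_\kappa^n$. So every element of $R_{\sigma(\kappa)}$ has the form $ft_\kappa^{-r}$.

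Suppose $ft_\kappa^{-r}=f't_\kappa^{-r'}$. Then $f\Theta_{n-r}=f'\Theta_{n-r'}$ in $R$, once all coordinates of $n$ are large. Apply $\lambda_n$, and use (3.4) once for each ray of $\kappa$. This gives $\lambda_r(f)=\lambda_{r'}(f')$. So (4.1) defines a functional $\tau_\kappa$ on $R_{\sigma(\kappa)}$.

If $\kappa'$ is a face of $\kappa$, then $\tau_\kappa$ restricts to $\tau_{\kappa'}$ by definition. Since $\sigma^\circ\times\mathbb R^\epsilon$ is connected, any two cones with $\sigma(\kappa)=\sigma$ are joined by a chain of face inclusions among such cones. Thus $\tau_\kappa$ depends only on $\sigma(\kappa)$. The assertions on weights and constant terms follow from (4.1).

For (4.2), take $N$ large. Then $Nv-m\in\kappa$, so $\tau_\kappa(t_\kappa^m)=\lambda_{Nv-m}(\vartheta_{Nv})=0$. ∎

We usually drop the subscript of $\tau$. The use of large contact orders to produce local coordinates is related to You's mid-age invariants [Y2].

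## 5. Invariance under blowups

### 5.1. The ends of a model

Let $W$ be a model with $\epsilon=1$, and let $R_W^0\subset R_W$ be the part of height zero. The divisors $F_\pm$ of the rays $e_\pm=(0,\pm1)$ are models with $\epsilon=0$. Their fans are the projections of the stars of $e_\pm$. Let $(F,e)$ be one of $(F_\pm,e_\pm)$.

**Proposition 5.1.** *Suppose that there is no $F$-tail of class $\beta'\le\beta$ for any $\beta$ with $(K_W+E)\cdot\beta=0$. Then*
$$\Psi(\vartheta_p)=\vartheta_{p+he}/\vartheta_{he}\qquad(h\gg0)$$
*defines a comparison isomorphism $\Psi:R_F\to R_W^0$.*

*Proof.* Fix $p,q,r,A$ with $p+q=r+\operatorname{wt}A$. For large $h$, the point $p+he$ lies in the star of $e$. Its $F$-coordinate is $h$ plus a constant, and its other coordinates form the contact vector of $p$ on $F$.

Hence the classes on $W$ that can contribute to the coefficient of $z^A\vartheta_{r+(h+h')e}$ in $\vartheta_{p+he}\vartheta_{q+h'e}$ form a finite set independent of $h,h'\gg0$. Every class on $F$ that contributes to the structure constant $N^A_{pqr}$ of $R_F$ pushes forward into this set. Indeed, it has the required intersection numbers with the components other than $F$, and (3.1) then determines the remaining one.

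Lemma 2.2 now gives, for $h,h'\gg0$,
$$\vartheta_{p+he}\,\vartheta_{q+h'e}=\sum_{r,A}N^A_{pqr}\,z^A\,\vartheta_{r+(h+h')e}, \tag{5.1}$$
where the constants on the right are those of $R_F$. Taking $q=0$ gives $\vartheta_{p+he}\vartheta_{h'e}=\vartheta_{p+(h+h')e}$.

By Lemma 3.1, $\vartheta_{he}$ is a unit. So $\Psi(\vartheta_p)$ is defined and independent of $h\gg0$, and (5.1) shows that $\Psi$ is a graded homomorphism. By Lemma 3.1 again, $\Psi(\vartheta_p)\equiv\vartheta_p$ modulo $\mathfrak m$. Both modules are free and $\mathfrak m$ is nilpotent, so $\Psi$ is an isomorphism.

By construction,
$$\lambda_r(f)=\lambda_{r+he}\big(\Psi(f)\vartheta_{he}\big)\qquad(h\gg0). \tag{5.2}$$
For $r=0$, the right side is $\lambda_0(\Psi(f))$ by (3.4). So $\Psi$ preserves the trace. ∎

### 5.2. A cobordism without tails

**Proposition 5.2.** *Suppose that $D$ supports a nef divisor $L$. For every blowup $Y$ there is a comparison isomorphism $\Phi_Y:R_Y\to R_X$ that preserves residues.*

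*Proof.* We construct a model $W$ in three steps.

1. Subdivide the fan of $X\times\mathbb P^1$ along the graph of $L$. The cones lying on or above the graph are spanned by $e_+$ and vectors $e_i+a_ie_+$, so they are smooth. The cones of height at most zero are unchanged.
2. Take a smooth projective refinement that keeps all smooth cones [CLS, Theorem 11.1.9].
3. The fan of $Y$ comes from $\Sigma$ by a sequence of star subdivisions. For each one, centred at a cone $\kappa$, perform the star subdivision centred at the graph of $L|_\kappa$. Since $L>0$ on $|\Sigma|\setminus\{0\}$, this changes no cone of height at most zero.

The result has $F_+=Y$ and $F_-=X$. To treat both ends together, put $g=L$ if $e=e_+$, and $g=0$ if $e=e_-$. The star of $e$ has support $\{p+he:h\ge g(p)\}$. Its rays other than $e$ are $\hat v=v+g(v)e$, for $v$ a ray of $F$. Since $L$ is nef,
$$g(\operatorname{wt}A)\ge0\quad\text{for all }A\in Q. \tag{5.3}$$

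*There are no $F$-tails.* The contact vector $s=(E_u\cdot\beta')_u$ of an $F$-tail is supported on a cone containing $e$. The linear function $p+he\mapsto h-g(p)$ is $1$ on $e$ and $0$ on each $\hat v$. Applying it to (3.1) gives
$$s_F=-g(\operatorname{wt}\pi_*\beta')\le0,$$
a contradiction. So Proposition 5.1 gives isomorphisms $\Psi_\pm$, and we put $\Phi_Y=\Psi_-^{-1}\Psi_+$.

*Each $\Psi$ preserves residues.* Put $\hat p=p+g(p)e$, and let $N$ be large. Every term of $\vartheta_{\hat p}\vartheta_{Ne}$ is a multiple of $z^A\vartheta_{r'+Ne}$ with $r'=\hat p-\operatorname{wt}A$. By (5.3), $r'$ lies in the star of $e$. So (3.4) applies to every term, and gives $\vartheta_{\hat p}\vartheta_{Ne}=\vartheta_{\hat p+Ne}$. It follows that
$$\Psi(\vartheta_p)=\vartheta_{\hat p}\,t_e^{-g(p)},\qquad\Psi(t_v)=t_{\hat v}\,t_e^{-g(v)}.$$
Let $r\in\kappa\in B_F$, and let $\hat\kappa$ be spanned by $e$ and the $\hat v$ with $v\in\kappa$. For $h\gg0$, equations (4.1) and (5.2) give
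$$\tau\big(\Psi(ft_\kappa^{-r})\big)=\tau\big(\Psi(f)\,\vartheta_{he}\,t_{\hat\kappa}^{-(r+he)}\big)=\lambda_{r+he}\big(\Psi(f)\vartheta_{he}\big)=\lambda_r(f)=\tau(ft_\kappa^{-r}).$$
∎

**Proposition 5.3.** *If $X$ is a surface satisfying (i), there is a comparison isomorphism $R_Y\cong R_X$ for every blowup $Y$.*

*Proof.* It suffices to compare a blowup $Y$ with its blowup $Y'$ at a point $y=E_a\cap E_b$. Let $W$ be the blowup of $Y\times\mathbb P^1$ at $(y,0)$. Its exceptional divisor $P$ has ray $a+b+e_+$, and its ends are $F_+=Y'$ and $F_-=Y$. As before, there are no $F_-$-tails.

By (i), it is enough to exclude $F_+$-tails whose class has degree zero against $K_W+E$, and all smaller classes then have degree zero too. A nonzero one-point invariant in such a class has $\nu(s)\le1$ by (2.1). The image of its class in $Y$ meets $E_a$ and $E_b$ in $s_a+s_P$ and $s_b+s_P$. If $s_P$ or $s_{F_+}$ is nonzero, then $s_{F_-}=0$, and (3.1) gives $s_P+s_{F_+}=0$. There are two cases.

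* If $s_P>0$, then $s_{F_+}<0$, so $s_a,s_b\ge0$. Both intersection numbers in $Y$ are positive.
* If $s_{F_+}>0$, then $s_P<0$. Also $s_a=0$ or $s_b=0$, because $a,b,e_+$ do not span a cone of $W$. So one of the intersection numbers in $Y$ is negative.

Apply Proposition 2.1, along $P$, to an invariant of the second kind. In a nonzero term, the centre is contracted in $Y$ and all leaves are of the first kind. Both intersection numbers are then non-negative, a contradiction. So Proposition 5.1 applies to both ends. ∎

### 5.3. Proof of Theorem B

By Propositions 5.2 and 5.3, it suffices to find one blowup $Y$ with a comparison isomorphism $R^{\log}\cong R_Y$.

The elements $\vartheta_{e_i}$, for $e_i$ a ray of $B$, generate $R^{\log}$, because they do so modulo $\mathfrak m$. Their ideal of relations is finitely generated, since $S$ is Noetherian. Choose generators for it. Also choose a polynomial in the $\vartheta_{e_i}$ representing $\vartheta_p$ for each $p$ in the finite set
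$$Z=B(\mathbb Z)\cap\{\operatorname{wt}A:A\in Q,\ H\cdot A\le d\}.$$

Expanding these finitely many polynomials in the theta basis uses finitely many structure constants. By (J), there is a blowup $Y$ for which all of these constants agree with those of $R_Y$. Then $\vartheta_{e_i}\mapsto\vartheta_{e_i}$ defines a graded homomorphism $R^{\log}\to R_Y$ sending $\vartheta_p$ to $\vartheta_p$ for $p\in Z$. It is the identity of $\mathbb Q[B]$ modulo $\mathfrak m$, so it is an isomorphism.

For $p\in B(\mathbb Z)\setminus Z$, the ring $S$ has no nonzero element of weight $p$, so both traces vanish in that weight. Hence the isomorphism preserves the trace. ∎

## 6. Recovering the theta bases

Assume now that $D$ supports an ample divisor $L=H$. Write $R=R_X$ and $\mathfrak m_j=(z^A:L\cdot A\ge j)$. We show that $R$ and its residues determine all the theta bases.

Let $Y$ be a blowup. A *frame* on $B_Y$ assigns to each ray $v$ a unit $t_v\in R_{\sigma(v)}$ of weight $v$, with $t_v\equiv x^v$ modulo $\mathfrak m$. Define $t_\kappa^m$ as in §4. A frame is:

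* *normalized* if it satisfies (4.2);
* *exact* if $\tau(t_\kappa^m)=0$ for every cone $\kappa$ and every $m\ne0$ in its lattice.

A frame induces one on any further blowup, by $t_{v'}=t_\kappa^{v'}$ for a ray $v'\in\kappa^\circ$. Exact frames are normalized, and the frames they induce are exact.

By Propositions 4.1 and 5.2, $\Phi_Y$ carries the units $t_v$ of $R_Y$ to a normalized frame $t^Y$ on $B_Y$. Writing $\lambda_r^Y$ for the coefficient functionals of $R_Y$, we have
$$\lambda^Y_r\big(\Phi_Y^{-1}f\big)=\tau\big(f\,(t^Y)_\kappa^{-r}\big)\qquad(f\in R,\ r\in\kappa\in B_Y). \tag{6.1}$$

### 6.1. Varying a frame

Call a ray $v$ *active* for $m\in\mathbb Z^k$ if $v-\delta m\in|B|$ for all small $\delta>0$. The ring $R_{\sigma(v)}$ is flat over $S$. Its reduction modulo $\mathfrak m$ has a basis consisting of the monomials $x^{-m}$ for which $v$ is active.

Let $j\ge1$. The frames $t'$ that agree with a given frame $t$ modulo $\mathfrak m_j$ therefore have the form
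$$t'_v\equiv t_v\Big(1+\sum_{L\cdot A=j}c_{v,A}\,z^Ax^{-\operatorname{wt}A}\Big)\pmod{\mathfrak m_{j+1}}. \tag{6.2}$$
Here $c_{v,A}$ is an arbitrary rational number if $v$ is active for $\operatorname{wt}A$, and is zero otherwise. Since $\tau$ takes the constant term modulo $\mathfrak m$,
$$\tau\big((t')_\kappa^m\big)\equiv\tau(t_\kappa^m)+\sum_{\substack{L\cdot A=j\\ \operatorname{wt}A=m}}z^A\sum_{v\in\kappa}m_vc_{v,A}\pmod{\mathfrak m_{j+1}}. \tag{6.3}$$

**Lemma 6.1.** *The frame $t^Y$ is the only normalized frame on $B_Y$. It is found order by order by solving invertible linear systems over $\mathbb Q$.*

*Proof.* Fix $A$ with $L\cdot A=j\geq1$, and put $m=\operatorname{wt}A$. For each ray $v$ active for $m$, let $\kappa$ be the smallest cone containing $v-\delta m$ for small $\delta>0$. Then $v$ is a ray of $\kappa$, and $m=\sum_{u\in\kappa}m_uu$ with $m_u<0$ for $u\ne v$. As $L(m)=j$, we get
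$$m_vL(v)=j+\sum_{u\ne v}|m_u|L(u). \tag{6.4}$$
In particular $m_v>0$, so (4.2) applies to $(\kappa,m)$.

Suppose that $t'$ is normalized and that $t$ agrees with it modulo $\mathfrak m_j$. By (6.3), the corrections in (6.2) satisfy
$$m_vc_{v,A}-\sum_{u\ne v}|m_u|\,c_{u,A}=-\big(\text{coefficient of }z^A\text{ in }\tau(t_\kappa^m)\big). \tag{6.5}$$
There is one equation and one unknown for each active ray. In the variables $c_{v,A}/L(v)$, equation (6.4) says that the system is strictly diagonally dominant. It is therefore invertible. So $t'$ modulo $\mathfrak m_j$ determines $t'$ modulo $\mathfrak m_{j+1}$, and the lemma follows by induction. ∎

**Lemma 6.2.** *There is a blowup $Y_0$ with an exact frame on $B_{Y_0}$.*

*Proof.* Every frame is exact modulo $\mathfrak m_1$. Suppose that a frame $t$ on $B_Y$ is exact modulo $\mathfrak m_j$. We correct it on a further blowup.

Fix $A$ with $L\cdot A=j$, and put $m=\operatorname{wt}A$. For each cone $\kappa\in B_Y$ whose span contains $m$, let $b_\kappa$ be the coefficient of $z^A$ in $\tau(t_\kappa^m)$. Let $U$ be the union of the relative interiors of these cones. It is open in $|B|$. Define $b=b_\kappa$ on $\kappa^\circ$, and $b=0$ off $U$. Since residues are compatible with localization, $b$ is locally constant on $U$.

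A segment parallel to $m$ meets the relative interior of any other cone in at most one point. So such a segment in $|B|$ lies in $U$ except at finitely many points.

Let $\Omega$ be the union of the cones of $B$ whose span contains $m$. Since $L(m)>0$, one of the standard coordinates $m_i$ is positive. For $y\in\Omega$, put
$$T(y)=\min_{m_i>0}\frac{y_i}{m_i},\qquad\varphi_A(y)=-\int_0^{T(y)}b(y-sm)\,ds. \tag{6.6}$$
The segment of integration lies in $\Omega$. The function $\varphi_A$ has the following properties.

* It is continuous, by the previous paragraph and dominated convergence.
* It is linear with rational coefficients on the cones of some rational subdivision of $\Omega$. Indeed, the times at which the segment enters and leaves each cone are given by finitely many rational linear functions of $y$.
* Its derivative in the direction $m$ equals $-b$ on $U$, because $T(y+\delta m)=T(y)+\delta$.
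* If $\varphi_A(v)\ne0$, then $T(v)>0$, so $v$ is active for $m$.

Every rational subdivision of a smooth fan is refined by a sequence of blowups of strata [DP]. So we can choose a blowup $Y'$ of $Y$ such that each of the finitely many $\varphi_A$ is linear on the cones in its domain. Take the frame induced by $t$ on $B_{Y'}$. Correct it by (6.2), with $c_{v,A}=\varphi_A(v)$ for $v$ in the domain of $\varphi_A$, and $c_{v,A}=0$ otherwise.

Let $\kappa'\in B_{Y'}$ have $m=\operatorname{wt}A$ in its span, and let $\kappa\in B_Y$ be the smallest cone containing $\kappa'$. Then $\kappa'\subset\Omega$, and linearity gives $\sum_{v\in\kappa'}m_v\varphi_A(v)=-b_\kappa$. By (6.3), the corrected frame is exact modulo $\mathfrak m_{j+1}$. Since $\mathfrak m_{d+1}=0$, the induction ends. ∎

### 6.2. Proof of Theorem C

**(1)** Let $t$ be the exact frame of Lemma 6.2, and let $Y$ dominate $Y_0$. By Lemma 6.1, $t^Y$ is the frame induced by $t$. So the right side of (6.1) is independent of $Y$, for every $r$. These functionals are the coordinates for the basis $\{\Phi_Y(\vartheta_p)\}$ of $R$, so that basis is independent of $Y$ as well. Hence all these algebras $R_Y$ have the same structure constants. By (J), each constant equals the logarithmic one for at least one such $Y$, and therefore for all of them.

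**(2)** By (1), $R^{\log}=R_Y$ for every such $Y$, and the map $\Phi=\Phi_Y$ does not depend on $Y$. The residues that $R^{\log}$ inherits from $R_Y$ are $\tau_\sigma\circ\Phi$, so they do not depend on $Y$ either. They also have a purely logarithmic description. Any lattice point $p\in\sigma^\circ$ lies on a ray of some such $Y$, so (4.1) gives
$$\tau_\sigma(f/\vartheta_{Np})=\lambda_{Np}(f)\qquad(f\in R^{\log},\ N\gg0). \tag{6.7}$$

Any comparison isomorphism $R_Y\to R$ preserving residues carries the units $t_v$ to a normalized frame. By Lemma 6.1, this frame is $t^Y$. The isomorphism therefore satisfies (6.1), which determines it. This proves uniqueness.

Residues are compatible with lowering $d$, so by uniqueness the maps $\Phi$ are too. A term $z^A\vartheta_r$ of weight $p$ satisfies $L\cdot A=L(p)-L(r)\le L(p)$, so there are only finitely many terms of each weight. Hence both products, $\Phi$ and $\Phi^{-1}$ are defined over $\mathbb Q[Q]$.

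**(3)** Suppose the orbifold constants of $X$ are given. They determine the residues by (4.1). The recursion (6.6) then produces an exact frame, and (6.1) gives the logarithmic basis inside $R$. Multiplying its elements gives the logarithmic constants.

Conversely, the logarithmic constants determine the residues by (6.7). The recursion (6.5), applied to the unsubdivided fan $B$, produces $t^X$. Then (6.1) gives the orbifold basis, and with it the orbifold constants. ∎

### 6.3. Proof of Corollary D

If every $D_i$ is nef, all entries of $\operatorname{wt}A$ are non-negative. So for $A\ne0$, the ray $e_i$ is active for $\operatorname{wt}A$ only if $\operatorname{wt}A$ is a positive multiple of $e_i$. Equation (6.5) for $v=e_i$ then involves this ray alone. Hence $t^Y_{e_i}$ is independent of $Y$. By (6.1), $\Phi$ preserves every functional $\lambda_{ne_i}$.

By the grading, $\Phi(\vartheta_{ne_i})$ is a combination of the $\vartheta_{n'e_i}$ with $0\le n'\le n$. It therefore equals $\vartheta_{ne_i}$.

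When $K_X+D\sim_{\mathbb Q}0$, the descendant invariant in the statement is the coefficient of $z^A$ in $\lambda_0(\vartheta_{p_1}\cdots\vartheta_{p_n})$. This is [J1, Theorem 1.3] in the logarithmic theory, and [TY, Theorem 7] in the orbifold theory. Since $\Phi$ preserves the trace, the two invariants agree. ∎

## 7. A check on Johnston's example

This section is not used in the proofs. Let $X$ be $\mathbb P^2$ blown up at a general point of the first toric boundary line, and let $D$ be the strict transform of the toric boundary. Each $D_i$ is nef, and $D$ is ample. Let $\zeta=z^A$, where $A$ is the class of the strict transform of a line through the blown-up point.

In $R^{\log}$, put $x=\vartheta_{e_2}$, $y=\vartheta_{e_3}$ and $u=\vartheta_{e_2+e_3}$. The canonical scattering diagram [GHK] has one wall in the cone spanned by $e_2$ and $e_3$. It gives
$$xy=u+\zeta,\qquad\vartheta_{ae_2+be_3}=x^{a-b}u^b\quad(a\ge b),$$
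and symmetrically for $a\le b$. The residue on this cone is the constant term in $x$ and $u$.

Identify $R^{\log}$ with $R_X$ by $\Phi$, and write $\vartheta^{\rm orb}_p$ for the orbifold basis. By §6.3, $t^X_{e_2}=x$ and $t^X_{e_3}=y$. So the coefficient of $\vartheta^{\rm orb}_{ae_2+be_3}$ in $f$ is $\tau(fx^{-a}y^{-b})$. Expanded in powers of $\zeta/u$, the function $u(u+\zeta)^{j-1}$ has constant term $\delta_{j,0}$. Therefore
$$\vartheta^{\rm orb}_{ae_2+be_3}=x^{a-1}y^{b-1}u\qquad(a,b\ge1).$$
In particular,
$$(\vartheta^{\rm orb}_{e_2+e_3})^2=\vartheta^{\rm orb}_{2e_2+2e_3}-\zeta\,\vartheta^{\rm orb}_{e_2+e_3},\qquad\vartheta^{\rm orb}_{3e_2+2e_3}=\vartheta_{3e_2+2e_3}+\zeta\,\vartheta_{2e_2+e_3}.$$
The first identity recovers the constant $-1$ that Johnston computes from a refined virtual class [J1, §5, Case 2]. The extra term in the second corresponds to the reducible curve without a logarithmic enhancement in [J1, §5, Case 1].

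## References

Theorem and section numbers refer to the arXiv versions where these are listed.

* [AF] D. Abramovich, B. Fantechi, *Orbifold techniques in degeneration formulas*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016).
* [BNR1] L. Battistella, N. Nabijou, D. Ranganathan, *Gromov–Witten theory via roots and logarithms*, arXiv:2203.17224.
* [BNR2] L. Battistella, N. Nabijou, D. Ranganathan, *Logarithmic negative tangency and root stacks*, arXiv:2402.08014.
* [Bu] N. Budur, *Loops and mirrors*, arXiv:2611.14110.
* [CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Amer. Math. Soc., 2011.
* [DP] C. De Concini, C. Procesi, *Complete symmetric varieties II: Intersection theory*, Adv. Stud. Pure Math. 6 (1985).
* [FWY] H. Fan, L. Wu, F. You, *Structures in genus-zero relative Gromov–Witten theory*, arXiv:1810.06952.
* [GHK] M. Gross, P. Hacking, S. Keel, *Mirror symmetry for log Calabi–Yau surfaces I*, arXiv:1106.4977.
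* [GS] M. Gross, B. Siebert, *Intrinsic mirror symmetry*, arXiv:1909.07649.
* [I] H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.
* [J1] S. Johnston, *Intrinsic mirror symmetry and Frobenius structure theorem via Gromov–Witten theory of root stacks*, arXiv:2403.05376.
* [J2] S. Johnston, *Birational invariance in punctured log Gromov–Witten theory*, arXiv:2210.06079.
* [J3] S. Johnston, *Punctured log Gromov–Witten theory of log modifications and double ramification cycles with target log variety*, arXiv:2609.16602.
* [J4] S. Johnston, *Comparison of non-archimedean and logarithmic mirror constructions via the Frobenius structure theorem*, arXiv:2204.00940.
* [TT] X. Tang, H.-H. Tseng, *A quantum Leray–Hirsch theorem for banded gerbes*, J. Differential Geom. 119 (2021).
* [TY] H.-H. Tseng, F. You, *A Gromov–Witten theory for simple normal-crossing pairs without log geometry*, arXiv:2008.04844.
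* [W] J. Włodarczyk, *Birational cobordisms and factorization of birational maps*, J. Algebraic Geom. 9 (2000).
* [Y1] F. You, *Relative quantum cohomology under birational transformations*, arXiv:2204.00509.
* [Y2] F. You, *Orbifold theta functions and mid-age invariants*, arXiv:2403.17077.
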